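\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nC}{\unlhd_{\mathcal{C}}}
\newcommand{\cl}{\widetilde}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Exact criteria for pro-$\C$ congruence properties]{Exact criteria for pro-$\C$ congruence properties of weakly regular branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be weakly regular branch over $K$ and let $\C$ be a pseudo-variety of finite groups.
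We replace the sufficient condition of Garrido and Uria-Albizuri for the $\C$-congruence subgroup property by a necessary and sufficient one.
If $G$ is fractal, $\C$ is extension-closed and $G/K$ is finitely generated and nilpotent-by-$\C$, it reduces to a single test modulo $K'$, or modulo $[K,G]K^p$ for the class of $p$-groups, and we describe the whole congruence kernel.
In general the test modulo $K'$ fails, even for finitely generated contracting groups, and no test at a fixed level of the tree can replace it.
As an application we compute the congruence kernels of a family that contains the Basilica group.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of automorphisms of a rooted tree has the \emph{congruence subgroup property} (CSP) if each of its subgroups of finite index contains a level stabilizer $\st_G(n)$.
For a self-similar group that is regular branch over $K$ there is a classical test: it is enough that $K'$ contain a level stabilizer \cite[Proposition 3.8]{BG}.
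When the property fails, the kernel of the map from the profinite completion onto $\overline G=\varprojlim G/\st_G(n)$ can be computed by the methods of \cite{BSZ,GS}; see also \cite{BS,Ra}.
These results all rely on $K$ having finite index.

The Basilica group and its relatives are only weakly regular branch.
They map onto $\Z$ and do not have the CSP.
To treat such groups, Garrido and Uria-Albizuri \cite{GU} introduced the \emph{$\C$-CSP}, which takes into account only the finite quotients in a given pseudo-variety $\C$.
For a group $H$ of automorphisms of the $d$-regular tree $T=X^*$, let $H_n$ be the product of $d^n$ copies of $H$ acting on the subtrees rooted at level $n$.
The main theorem of \cite{GU} says that a weakly regular branch group $G$ over $K$ has the $\C$-CSP if there is $H\unlhd G$ with $K\geq H\geq K'\geq H_1$ such that $G$ has the $\C$-CSP modulo $H$ and $H$ has the $\C$-CSP modulo $H_1$.
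The same strategy has since been applied to further families \cite{DFNT,PR}.
The second hypothesis concerns the pro-$\C$ topology of $H$ itself, which may be finer than the one induced from $G$.
Accordingly, the converse is proved in \cite{GU} only when $\C$ is extension-closed and $G/H\in\C$, in which case $G$ is regular branch.

Our first result is a criterion that is always necessary as well as sufficient.
We write $N\nC G$ if $N\unlhd G$ and $G/N\in\C$, and we call $\C$ \emph{admissible} for $G$ if $\st_G(n)\nC G$ for all $n$, as is also assumed in the proofs of \cite{GU}.
The remaining terminology is in Section~\ref{sec:def}.

\begin{theorem}\label{thm:general}
Let $G\leq\Aut T$ be weakly regular branch over $K$ and let $\C$ be an admissible pseudo-variety.
Then $G$ has the $\C$-CSP if and only if the following hold:
\begin{itemize}
\item[(a)] $G$ has the $\C$-CSP modulo $K'$;
\item[(b)] $G$ has the $\C$-CSP modulo $K_1$;
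\item[(c)] for every $N\nC G$ there is $U\nC G$ with $(U\cap K)_1\leq N$.
\end{itemize}
\end{theorem}

One would like (a) alone to be enough, as in the classical test.
Our main result shows that it is, under a hypothesis on $G/K$.
It also addresses the problem, raised in \cite{GU}, of computing congruence kernels of weakly branch groups.

\begin{theorem}\label{thm:main}
Let $G\leq\Aut T$ be fractal and weakly regular branch over $K\unlhd G$, and let $\C$ be an admissible extension-closed pseudo-variety.
Suppose that $G/K$ has a finitely generated nilpotent normal subgroup with quotient in $\C$.
\begin{enumerate}
\item $G$ has the $\C$-CSP if and only if it has the $\C$-CSP modulo $K'$.
\item If $\C$ is the class of finite $p$-groups, then $G$ has the $\C$-CSP if and only if it has the $\C$-CSP modulo $[K,G]K^p$.
\item The kernel of $\widehat G_\C\to\overline G$ embeds in a Cartesian power of its image in the pro-$\C$ completion of $G/K'$.
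In particular, the kernel and this image satisfy the same laws.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:kernel} identifies the image of the embedding in (iii).
The hypotheses hold for the groups treated in \cite{GU,DFNT} and for the generalised Basilica groups of \cite{PR}.
Part (ii) sharpens the classical test even for regular branch groups: if $G$ is finitely generated and $G/K$ is a finite $p$-group, the only question is whether $[K,G]K^p$ contains a level stabilizer.

Without the hypothesis on $G/K$, statement (i) is false, and it cannot be repaired by passing to a deeper level.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item There is a finitely generated contracting fractal group, weakly regular branch over a perfect normal subgroup $K$, that has the CSP modulo $K=K'$ but does not have the CSP.
\item For every $m\geq1$ there is a fractal group $G$, weakly regular branch over the perfect subgroup $K=G'$, that has the CSP modulo $K_m=K_m'$ but does not have the CSP.
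\end{enumerate}
\end{theorem}

By (ii), condition (c) in Theorem~\ref{thm:general} does not follow from (a) and (b), and finite generation of $G/K$ is needed in Theorem~\ref{thm:main} even when $G/K$ is abelian.
The groups in (ii) are not finitely generated.
We do not know whether some fixed $K'_m$ with $m\geq1$ decides the CSP for all finitely generated fractal groups.

For our application, let $d,s\geq2$, let $\varepsilon$ be a $d$-cycle on $X$, and choose any letters $x_1,\dots,x_s\in X$.
Writing $x*g$ for a copy of $g$ acting below $x$, define
\begin{equation}\label{eq:rec}
a_1=(x_s*a_s)\,\varepsilon,\qquad a_{i+1}=x_i*a_i\quad(1\leq i<s).
\end{equation}
For $d=2$ these elements generate the groups $\mathfrak K(v)$ of \cite{BN}.
Among them are the iterated monodromy groups of all polynomials $z^2+c$ for which $0$ has period $s$, and for $s=2$ the Basilica group.
Closures of groups of this type are studied in \cite{Pi,AH}.
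Put $\Lambda=\prod_{\ell\nmid d}\Z_\ell$, where $\ell$ runs over primes, put $\Lambda[[\partial T]]=\varprojlim\Lambda[X^n]$, and let
\[
\mathcal F=\Big\{f\colon X^*\to\Lambda \;\Big|\; f(v)=d\sum_{u\in X^{s-1}}f(vxu)\ \text{ for all } v\in X^*,\ x\in X\Big\}.
\]

\begin{theorem}\label{thm:img}
Let $G=\langle a_1,\dots,a_s\rangle$ be defined by \eqref{eq:rec}, and let $Z$ be the kernel of the map from its profinite completion onto $\overline G$.
\begin{enumerate}
\item If $s\geq3$, then $Z\cong\mathcal F$.
\item If $s=2$, then $Z$ is non-abelian and there is a central extension
\[1\to\Lambda[[\partial T]]\to Z\to\mathcal F\to1.\]
\item For any pseudo-variety $\C$, the group $G$ has the $\C$-CSP if and only if every prime dividing the order of a member of $\C$ divides $d$.
\end{enumerate}
\end{theorem}

The $p$-CSP was known for $d=p$ and a constant choice of letters \cite{GU,DFNT,PR}.
Composite $d$ gives groups with ``intermediate'' congruence properties, as asked for in \cite{GU}.
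For the Basilica group, $Z$ is not topologically finitely generated.
It is therefore larger than the inverse limit of the quotients of odd order, with which it is identified in a remark in the introduction of \cite{GU}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection*{Pseudo-varieties}
A \emph{pseudo-variety} is a class of finite groups closed under subgroups, quotients and finite direct products.
The subgroups $N\nC G$ are then closed under finite intersections.
For a group $A$, we write $A^e$ for the subgroup generated by the $e$th powers.

\begin{lemma}\label{lem:nilp}
Let $A$ be a finitely generated nilpotent group and let $N\unlhd D\leq A$ with $D/N$ finite.
There is $e\geq1$, all of whose prime factors divide $|D:N|$, such that $A^e\cap D\leq N$.
\end{lemma}
\begin{proof}
By Mal'cev's theorem \cite{Ma}, every subgroup of a virtually polycyclic group is closed in the profinite topology.
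So some $B\unlhd A$ of finite index satisfies $B\cap D\leq N$.
Let $\pi$ be the set of primes dividing $|D:N|$ and let $B^*/B$ be the Hall $\pi'$-subgroup of $A/B$.
The image of $B^*\cap D$ in $D/N$ is a $\pi'$-group, hence trivial.
Take $e=|A:B^*|$.
\end{proof}

\subsection*{Weakly regular branch groups}
The vertices of $T$ are the words in an alphabet $X$ of size $d\geq2$, and automorphisms act on the right.
The \emph{section} $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$.
We write $g=(g|_x)_{x\in X}\,\pi_g$, where $\pi_g\in\Sym(X)$ is regarded as an automorphism changing only the first letter.
The \emph{label} of $g$ at $v$ is $\pi_{g|_v}$.
The automorphism $v*g$ acts as $g$ below $v$ and trivially elsewhere, and $H_n=\prod_{v\in X^n}v*H$.

A group $G\leq\Aut T$ is \emph{weakly regular branch over} $K$ if it is transitive on each level, $1\neq K\leq G$ and $K_1\leq K$.
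It is \emph{self-similar} if it is closed under taking sections.
A self-similar group is \emph{contracting} if some finite set contains all sufficiently deep sections of each element.
It is \emph{fractal} if it is transitive on $X$ and $\st_G(x)|_x=G$ for some $x\in X$.

If $G$ is fractal, induction on $n$ shows that for all $u,v\in X^n$ and $g\in G$ there is $\tilde g\in G$ with $u^{\tilde g}=v$ and $\tilde g|_u=g$.
Then
\begin{equation}\label{eq:fractal}
(u*h)^{\tilde g}=v*h^g\qquad\text{for all }h\in\Aut T.
\end{equation}
Hence a normal subgroup of $G$ that contains $u*S$, for a subset $S\subseteq G$, contains $(\langle S\rangle^G)_n$.

The next lemma goes back to the proof of \cite[Theorem 4]{Gr}.

\begin{lemma}\label{lem:double}
Let $N\unlhd G$ and $H\leq G$. If $[H,H^g]=1$ for some $g\in N$, then $H'\leq N$.
In particular, if $G$ is weakly regular branch over $K$ and $N\neq1$, then $K'_n\leq N$ for some $n$.
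\end{lemma}
\begin{proof}
The groups $H$ and $H^g$ have the same image in $G/N$, so this image is abelian.
If $N$ moves a vertex of level $n$, it moves every vertex $v$ of that level, and we take $H=v*K$.
\end{proof}

\subsection*{The $\C$-congruence subgroup property}

\begin{definition}
A group $G\leq\Aut T$ has the \emph{$\C$-CSP modulo} a subgroup $L$ if $NL$ contains a level stabilizer for every $N\nC G$.
For $L=1$ this is the \emph{$\C$-CSP}.
We omit $\C$ when it is the class of all finite groups.
\end{definition}

For normal $L$ this agrees with the definition in \cite{GU}.
If $\C$ is admissible, the pro-$\C$ completion $\widehat G=\widehat G_\C$ acts on $T$ through $\overline G$.
We denote the kernel of this action by $Z$, and the closure of $H\leq G$ in $\widehat G$ by $\cl H$.
By compactness, the image of $Z$ in a quotient $G/N\in\C$ equals the image of $\st_G(n)$ for all large $n$.
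Thus $G$ has the $\C$-CSP modulo $L$ if and only if $Z\leq\cl L$.

\section{Criteria for the $\C$-CSP and the congruence kernel}

\subsection{The general criterion}
As in \cite{GU}, we descend the tree one level at a time.
Condition (c) lets us do so using only the topology of $G$.

\begin{lemma}\label{lem:step}
In the setting of Theorem~\ref{thm:general}, assume \textup{(c)} and let $L\leq K$.
If $G$ has the $\C$-CSP modulo $K_n$ and modulo $L$, then it has the $\C$-CSP modulo $L_n$.
\end{lemma}
\begin{proof}
Let $N\nC G$.
Applying (c) $n$ times gives $U\nC G$ with $(U\cap K)_n\leq N$.
Choose $r$ with $\st_G(r)\leq UL$.
Then $\st_K(r)\leq(U\cap K)L$, so
\[
K_n\cap\st_G(n+r)=(\st_K(r))_n\leq NL_n.
\]
Put $N^*=N\cap\st_G(n+r)\nC G$ and choose $t\geq n+r$ with $\st_G(t)\leq N^*K_n$.
By the modular law, $\st_G(t)\leq N^*(K_n\cap\st_G(n+r))\leq NL_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
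If $G$ has the $\C$-CSP, then (a) and (b) are immediate, and (c) holds with $U$ a level stabilizer contained in $N$.

Conversely, assume (a), (b) and (c).
Lemma~\ref{lem:step} with $L=K_1$ shows by induction that $G$ has the $\C$-CSP modulo $K_n$ for every $n\geq1$.
The same lemma with $L=K'$ then gives the $\C$-CSP modulo every $K_n'$.
Since $G$ is infinite, each $N\nC G$ is non-trivial, so it contains some $K'_n$ by Lemma~\ref{lem:double}.
Hence $N=NK'_n$ contains a level stabilizer.
\end{proof}

\subsection{Groups with nilpotent-by-$\C$ quotient $G/K$}
In the rest of this section we assume the hypotheses of Theorem~\ref{thm:main}.
The key point is the following strong form of (c), which says that the pro-$\C$ topology of $\st_G(1)$ is induced from $G^X$.

\begin{proposition}\label{prop:induced}
For every $N\nC G$ there is $U\nC G$ with $G\cap U_1\leq N$.
\end{proposition}
\begin{proof}
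Fix $x\in X$ and let $M=\{k\in K\mid x*k\in N\}$.
Then $K/M$ is finite, and \eqref{eq:fractal} gives $M\unlhd G$ and $M_1\leq N$.
If $g\in N\cap\st_G(x)$ and $k\in K$, then $x*[k,g|_x]=[x*k,g]\in N$, so $g|_x$ centralizes $K/M$.
As $\st_G(x)|_x=G$, it follows that $G/C_G(K/M)$ is a quotient of $\st_G(x)/(N\cap\st_G(x))$, and so lies in $\C$.

Choose $A\nC G$ with $K\leq A$ and $A/K$ finitely generated nilpotent, and put $B=C_A(K/M)\nC G$.
The group $B/M$ is an extension of the finite central subgroup $(B\cap K)/M$ by a subgroup of $A/K$.
Hence it is finitely generated nilpotent.

Let $D=G\cap B_1$.
Taking sections embeds $D/M_1$ in $(B/M)^X$.
Apply Lemma~\ref{lem:nilp} to this group and its normal subgroup $(D\cap N)/M_1$.
With the resulting exponent $e$, the subgroup $U=B^eM\unlhd G$ satisfies $G\cap U_1\leq N$.
Finally, $B/U$ is a finite nilpotent group and all prime factors of its order divide $|G:N|$.
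Since $\C$ is extension-closed, $B/U\in\C$ and $U\nC G$.
\end{proof}

Let $W=G/\st_G(1)$.
The group $\widehat G\wr W$ is pro-$\C$, so the map $g\mapsto(g|_x)_x\pi_g$ extends continuously to $\widehat\psi\colon\widehat G\to\widehat G\wr W$.
This defines sections $g|_v\in\widehat G$ for all $g\in\widehat G$, compatible with the action on $T$.
In particular, sections of elements of $Z$ lie in $Z$.

\begin{lemma}\label{lem:sections}
The map $\widehat\psi$ is injective.
For $L\leq K$, an element of $\widehat G$ lies in $\cl{L_n}$ if and only if it fixes level $n$ and all its sections at that level lie in $\cl L$.
\end{lemma}
\begin{proof}
For $U\nC G$, the open subgroup $\widehat\psi^{-1}(\cl U^X)$ meets $G$ in $G\cap U_1$, so it is the closure of $G\cap U_1$.
By Proposition~\ref{prop:induced}, $\ker\widehat\psi\leq\cl N$ for every $N\nC G$, and thus $\ker\widehat\psi=1$.
By iteration, $g\mapsto(g|_v)_{v\in X^n}$ is injective on the stabilizer of level $n$ in $\widehat G$.
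It maps $\cl{L_n}$ onto $\cl L^{X^n}$ by compactness.
\end{proof}

We can now describe $Z$ by a local rule on the tree.
For regular branch groups, related descriptions of the branch and rigid kernels are given in \cite{BSZ,GS}.
Let $M\unlhd G$ with $M_1\leq M\leq K$, and let $P=\widehat G/\cl M$, the pro-$\C$ completion of $G/M$.
Let $\mathcal R\leq P\times P^X$ be the closure of the image of $\st_G(1)$ under $g\mapsto(g,(g|_x)_{x\in X})$, and put
\[
Z(M)=\{(p_v)\in P^{X^*}\mid (p_v,(p_{vx})_{x\in X})\in\mathcal R\text{ for all }v\in X^*\}.
\]

\begin{theorem}\label{thm:kernel}
The map $z\mapsto(z|_v\cl M)_{v\in X^*}$ is a continuous epimorphism $Z\to Z(M)$ with kernel $\bigcap_n\cl{M_n}$.
If $M_r\leq K'$ for some $r\geq0$, it is an isomorphism.
\end{theorem}
\begin{proof}
The map is a continuous homomorphism into $Z(M)$, and Lemma~\ref{lem:sections} gives its kernel.
If $M_r\leq K'$, then $M_{n+r}\leq K'_n$ for all $n$, so this kernel is trivial by Lemma~\ref{lem:double}.

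We claim that for every $n$ and every $(p_v)\in Z(M)$ there is $g\in\widehat G$ that fixes level $n$ and satisfies $g|_v\cl M=p_v$ for $|v|\leq n$.
Surjectivity then follows by compactness.
The case $n=0$ is clear.
Assume the claim for $n$, and apply it to the family $(p_{xv})_v$ to obtain an element $g_x$ for each $x\in X$.
By the definition of $\mathcal R$, some $h\in\widehat G$ fixing level $1$ satisfies $h\cl M=p_\emptyset$ and $h|_x\cl M=p_x$ for all $x$.
Then $(h|_x)^{-1}g_x\in\cl M$, so these elements are the sections of some $k\in\cl{M_1}\leq\cl M$.
The element $g=hk$ proves the claim for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M=K'$ in Theorem~\ref{thm:kernel}.
Each coordinate $z|_v\cl M$ lies in the image of $Z$ in $P$, which proves (iii).
In particular, $Z\leq\cl{K'}$ implies $Z=1$, which is (i).

For (ii), put $L=[K,G]K^p$ and assume that $Z\leq\cl L$.
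By Lemma~\ref{lem:sections}, $Z\leq\cl{L_n}$ for all $n$, and by \eqref{eq:fractal}, $L_n\leq[K_n,G](K_n)^p$.
Let $Y$ be the image of $Z$ in a finite $p$-quotient $Q$ of $G$.
For large $n$, the image of $K_n\leq\st_G(n)$ lies in $Y$.
Hence $Y\leq[Y,Q]Y^p$, which forces $Y=1$.
So $Z=1$. The converse is trivial.
\end{proof}

\section{Examples}

\subsection{Example: periodic kneading groups}
Let $G$ be as in Theorem~\ref{thm:img}, and put $K=G'$ and $M=[K,G]$.
The importance of $[K,G]$ for congruence kernels is already visible in \cite{BS}.
All labels are powers of $\varepsilon$, so each $|G:\st_G(n)|$ divides a power of $d$.

Let $F$ be the free group on $a_1,\dots,a_s$, with sections defined by \eqref{eq:rec}.
Let $F^+$ be the preimage of $\st_G(1)$ and let $R\leq F^+$ be the kernel of $F\to G$.
Sections of elements of $R$ lie in $R$.
The group $F^+$ is generated by $a_1^d$ and the conjugates $a_1^{-j}a_{i+1}a_1^j$ with $1\leq i<s$ and $0\leq j<d$.
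All first-level sections of $a_1^d$ equal $a_s$.
The only non-trivial first-level section of $a_1^{-j}a_{i+1}a_1^j$ is $a_i$ or $a_i^{a_s}$.
Conjugating by $a_1^{-d}$ where necessary, we obtain
\[
F^+=\langle a_1^d,\ b_{i,y}\mid 1\leq i<s,\ y\in X\rangle,
\]
where $b_{i,y}$ is conjugate to $a_{i+1}$, has section $a_i$ at $y$, and has trivial sections at the other letters.
In particular, $G$ is fractal.

Let $\nu_i\colon F\to\Z$ be the exponent sum of $a_i$.
Checking on the generators of $F^+$, we find that every $w\in F^+$ satisfies
\begin{equation}\label{eq:nu}
\nu_{i+1}(w)=\sum_{x\in X}\nu_i(w|_x)\quad(1\leq i<s),\qquad \nu_1(w)=d\,\nu_s(w|_x)\quad(x\in X).
\end{equation}
Hence $\nu_1(R)\subseteq d\nu_s(R)\subseteq\dots\subseteq d\nu_1(R)$.
So every $\nu_i(R)$ is zero, and $G/K\cong\Z^s$, as was shown in \cite{BN} for $d=2$.

\begin{lemma}\label{lem:img}
The group $G$ is weakly regular branch over $K$, and $M_1\leq M$ and $M_2\leq K'$.
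The rule $\sigma(kM)=(x*k)M$ defines an endomorphism of $K/M$ that does not depend on $x\in X$.
If $s\geq3$, then $\sigma^2$ is trivial.
If $s=2$, then $K/M\cong\Z$ and $\sigma$ is multiplication by $-d$.
\end{lemma}
\begin{proof}
For $i,j<s$ we have in $G$
\begin{equation}\label{eq:comm}
x*[a_i,a_j]=[b_{i,x},b_{j,x}],\qquad x*[a_i,a_s]=[b_{i,x},a_1^d].
\end{equation}
Together with \eqref{eq:fractal}, this gives $K_1\leq K$, then $M_1\leq M$, and then the assertion that $\sigma$ is well defined and independent of $x$.

Fix letters $x\neq y$.
For $i<s$, the element $k_i=b_{i,x}b_{i,y}^{-1}$ lies in $K$ and has section $a_i$ at $x$, so $K\neq1$.
The elements $x*k_i$ and $k_1^d$ of $K$ fix the vertex $v=xx$ and have sections $a_i$ and $a_s$ there.
So every $g\in G$ is the section at $v$ of some $\tilde g\in\st_K(v)$, and $v*[k,g]=[v*k,\tilde g]\in K'$ for $k\in K$.
Thus $M_2\leq K'$.

Put $c_{ij}=[a_i,a_j]M$.
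If $i,j\geq2$, then $c_{ij}=1$, because $b_{i-1,x}$ and $b_{j-1,y}$ commute.
So $K/M$ is generated by $c_{12},\dots,c_{1s}$.
By \eqref{eq:comm}, $\sigma(c_{1j})=c_{2,j+1}=1$ for $2\leq j<s$, and $\sigma(c_{1s})=c_{12}^{-d}$.
It remains to show that $c_{12}$ has infinite order when $s=2$.

Let $\kappa\colon F'\to F'/[F',F]\cong\Z$ send $[a_1,a_2]$ to $1$.
On $(F^+)'$ we have
\[
\kappa(w)=-d\sum_{x\in X}\kappa(w|_x).
\]
Indeed, both sides are homomorphisms invariant under conjugation by $F^+$, and both take the value $0$ on $[b_{1,x},b_{1,y}]$ and the value $d$ on $[a_1^d,b_{1,y}]$.
If $w\in R$ is written in the generators $a_1^d$ and $b_{1,y}$, its exponent sums are $\nu_2(w|_x)=0$ and $\nu_1(w|_y)=0$.
Hence $R\leq(F^+)'$ and $\kappa(R)\subseteq d\kappa(R)$, so $\kappa(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:img}]
We apply Theorem~\ref{thm:kernel} with $\C$ the class of all finite groups, first to $K$.
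Here $P=\widehat\Z^s$, and $\mathcal R$ is the $\widehat\Z$-span of the images of $a_1^d$ and the $b_{i,y}$.
Since $d$ is not a zero divisor in $\widehat\Z$, this span is exactly the set of solutions of the linear equations \eqref{eq:nu}.
Let $f(v)$ be the first coordinate of $p_v$.
The first set of equations says that the $i$th coordinate of $p_v$ is $\sum_{u\in X^{i-1}}f(vu)$.
The second set then becomes the equation defining $\mathcal F$, which forces $f(v)\in\bigcap_nd^n\widehat\Z=\Lambda$.
Thus $Z(K)\cong\mathcal F$.

The kernel $B$ of $Z\to\mathcal F$ consists of the elements of $Z$ with all sections in $\cl K$.
As $M_2\leq K'$, we also have $Z\cong Z(M)$, and $B$ corresponds to the families in $Z(M)$ with entries in $\cl K/\cl M$.
This last group is the profinite completion of $K/M$, by Lemma~\ref{lem:nilp}.
By Lemma~\ref{lem:sections}, an element of $\widehat G$ that fixes level $1$ and has first-level sections in $\cl K$ lies in $\cl{K_1}$.
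Therefore
\[
B\cong\Big\{(p_v)\in(\cl K/\cl M)^{X^*}\;\Big|\;p_v=\prod_{x\in X}\sigma(p_{vx})\text{ for all }v\Big\}.
\]
If $s\geq3$, then $B=1$ by Lemma~\ref{lem:img}.
If $s=2$, the rule reads $p_v=-d\sum_xp_{vx}$ in $\widehat\Z$.
Then $p_v\in\Lambda$, and $(p_v)\mapsto((-d)^{|v|}p_v)$ identifies $B$ with $\Lambda[[\partial T]]$.
It is central in $Z$ because $K/M$ is central in $G/M$.
Moreover, $G/M$ is the integral Heisenberg group, so it has a non-abelian quotient of order $\ell^3$ for any prime $\ell\nmid d$.
Every level stabilizer maps onto this quotient, and hence so does $Z$.
This proves (i) and (ii).

In both cases the finite continuous quotients of $Z$ have order prime to $d$.
So $Z$ has trivial image in every finite quotient of $G$ whose order divides a power of $d$.
On the other hand, if a prime $\ell\nmid d$ divides the order of a member of $\C$, then $\Z/\ell\Z\in\C$.
The kernel of an epimorphism $G\to\Z/\ell\Z$ contains no level stabilizer.
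This proves (iii).
\end{proof}

\subsection{Example: a contracting group for which $K'$ does not suffice}
We prove Theorem~\ref{thm:counter}(i).
The construction combines directed copies of finite perfect groups, as in \cite{Ne}, with two further known ideas: central extensions that are invisible in finite quotients \cite{Er}, and the fact that second homology can produce new finite quotients of a fibre product \cite{BL}.

Let $D=\mathrm{SL}_2(5)$, with centre $\langle z\rangle$ of order $2$.
It acts faithfully on $\Omega=\F_5^2$, and it acts on the projective line $Y$ over $\F_5$ through the $2$-transitive group $\bar D=\mathrm{PSL}_2(5)$.
Put $X=\Omega\times Y$, $A=\Alt(\Omega)$ and $R=A\times\bar D\leq\Sym(X)$.
The diagonal action makes $D$ a subgroup of $R$, with $R=AD$ and $z\in A$.
We write vertices of level $n$ as pairs $(\alpha,w)\in\Omega^n\times Y^n$, and put $w\circ g=\prod_{\alpha\in\Omega^n}(\alpha,w)*g$.

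Fix distinct $\omega_0,\omega_1,\omega_2\in\Omega$ and distinct $y_0,y_1,y_2\in Y$, and define
\begin{align*}
\delta(u)&=(y_0\circ\delta(u))\,(y_1\circ u)&&(u\in D),\\
\Theta&=\Big\{\prod_{\omega\in\Omega}(\omega,y_0)*\delta(z)^{c_\omega}\;\Big|\;\sum_\omega c_\omega\text{ is even}\Big\}\rtimes A,\\
\theta(h)&=((\omega_0,y_2)*\theta(h))\,((\omega_1,y_2)*h)&&(h\in\Theta).
\end{align*}
The maps $\delta$ and $\theta$ are injective homomorphisms.
The four groups $R$, $\delta(D)$, $\Theta$ and $\theta(\Theta)$ are finite and perfect, and their union $\mathcal N$ is closed under sections.
Let $G=\langle\mathcal N\rangle$, and let $K$ be the normal closure of $\Theta\cup\theta(\Theta)$.
Both groups are perfect.
Projection to the second coordinate gives an action of $G$ on the tree $Y^*$, in which $K$ acts trivially.

\begin{lemma}
The group $G$ is fractal, is weakly regular branch over $K$, and has the CSP modulo $K$.
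\end{lemma}
\begin{proof}
The group $R$ is transitive on $X$.
The $R$-conjugates of $\delta(D)$ and $\theta(\Theta)$ fix level $1$, and their sections at any given letter include $\delta(D)$, $D$, $\Theta$ and $\theta(\Theta)$, which generate $G$.
So $G$ is fractal.

If $a\in A$ fixes $\omega_0$ and moves $\omega_1$, then $[\theta(h),\theta(h')^a]=(\omega_0,y_2)*\theta([h,h'])$.
Hence $K$ contains $(\omega_0,y_2)*\theta(\Theta)$, and therefore also $(\omega_1,y_2)*\Theta$.
By \eqref{eq:fractal}, $K_1\leq K$.
The same argument, with an element of $\bar D$ that fixes $y_0$ and moves $y_1$, shows that $G$ contains $y_0\circ\delta(D)$ and $y_1\circ D$.
Conjugating by $\bar D$ and using $G=K\langle D,\delta(D)\rangle$, we get $y\circ G\leq G$ for all $y\in Y$.
Hence $w\circ G\leq G$ for all $w\in Y^*$.

The subgroup $E^{(n)}=\langle w\circ\bar D\mid |w|<n\rangle$ acts faithfully and transitively on $Y^n$.
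So $G$ has infinite image in $\Aut Y^*$, and a normal subgroup $N\geq K$ of finite index moves every word in $Y^n$ for some $n\geq1$.
As $G$ is perfect, Lemma~\ref{lem:double} shows that $N$ contains
\[
N^*=K\prod_{w\in Y^n}w\circ G.
\]
This subgroup is normalized by $E^{(n)}$.
The group $N^*E^{(n)}$ contains $K$ and $R$, and it contains
\[
\delta(u)=(y_0^n\circ\delta(u))\prod_{j<n}(y_0^jy_1\circ u)
\]
for all $u\in D$.
So $G=N^*E^{(n)}$.
Since $N^*$ acts trivially on $Y^n$ and $E^{(n)}$ acts faithfully, $\st_G(n)\leq N^*\leq N$.
\end{proof}

\begin{lemma}
The group $G$ is contracting and does not have the CSP.
\end{lemma}
\begin{proof}
For $a\in\mathcal N$, the section at $(\omega,y_0)$ lies in $\delta(D)$, that at $(\omega,y_1)$ in $D\leq R$, that at $(\omega_0,y_2)$ in $\theta(\Theta)$, and that at $(\omega_1,y_2)$ in $\Theta$.
The other first-level sections are trivial.
If $a|_x\neq1$, then either $a$ fixes $x$, or both $x$ and $x^a$ lie in $\Omega\times\{y_0\}$.
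Hence, for $a,b\in\mathcal N$ and $x\in X$, the sections $a|_x$ and $b|_{x^a}$ lie in a common one of the four groups.
By induction on word length, all sufficiently deep sections of any $g\in G$ lie in $\mathcal N$.
So $G$ is contracting.

Define $\tau\colon\mathcal N\to D$ by $\tau(a)=a|_{(\omega_0,y_1)}$.
Then $\tau(\delta(u))=u$, and $\tau$ is trivial on the other three groups.
By the previous paragraph, for $g,g'\in G$ and all sufficiently deep vertices $v$,
\begin{equation}\label{eq:tau}
\tau((gg')|_v)=\tau(g|_v)\,\tau(g'|_{v^g}).
\end{equation}
If $a,b\in\mathcal N$ act in the same way on $Y^*$, then $\tau(a)\tau(b)^{-1}\in\langle z\rangle$.
So for $g,h\in G$ acting in the same way on $Y^*$, and $n$ large, we can put
\[
\beta(g,h)=\prod_{v\in X^n}\tau(g|_v)\,\tau(h|_v)^{-1}\in\langle z\rangle.
\]
This does not depend on $n$.
Indeed, for $a\in\mathcal N$ we have $\tau(a|_x)=1$ unless $x\in\Omega\times\{y_0\}$, while $\tau(a|_{(\omega,y_0)})=\tau(a)z^{c_\omega}$ with $\sum c_\omega$ even.
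So passing to the next level replaces each factor by its $25$th power.

For fixed $w$, all the elements $\tau(g|_{(\alpha,w)})$ and $\tau(h|_{(\alpha,w)})$ lie in one coset of $\langle z\rangle$.
Hence $\beta(g,h)$ does not change if the sections of $g$ and $h$ are paired by any other bijection of $X^n$ that preserves second coordinates.
With \eqref{eq:tau}, this gives $\beta(gg',hh')=\beta(g,h)\beta(g',h')$.
Therefore
\[
\chi\colon\st_G(1)\to\langle z\rangle,\qquad \chi(g)=\beta\big(g|_{(\omega_0,y_0)},\,g|_{(\omega_2,y_0)}\big),
\]
is a homomorphism.

Let $x=(\omega_0,y_0)$ and $x'=(\omega_1,y_0)$.
We have $y_1\circ z\in K_1$ and $(y_0\circ\delta(z))(x*\delta(z))\in\Theta$, so $x*\delta(z)\in K\delta(z)$.
By induction, $h_n=x^n*\delta(z)\in K\delta(z)$ for all $n$.
Thus $g_n=(x*h_n)(x'*h_n)$ lies in $K_1\Theta\leq G$.
It fixes level $n+1$, and $\chi(g_n)=\beta(h_n,1)=z$.
So $\ker\chi$ has finite index and contains no level stabilizer.
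\end{proof}

\subsection{Example: groups for which no fixed level suffices}
We prove Theorem~\ref{thm:counter}(ii).
Let $X=\{0,\dots,5\}$ and $W=\Alt(X)$, and let $W^0\cong\mathrm{PSL}_2(5)$ be a $2$-transitive subgroup of $W$.
Let $C$ be the Pr\"ufer $3$-group, written additively, and let $C[3^k]$ be its subgroup of order $3^k$.
In $C\wr W$, let $\Delta$ be the central subgroup of constant tuples, and let $\det\colon C\wr W\to C$ be the homomorphism that adds the coordinates.

We need the quasisimple triple cover $E=3.\Alt(6)$, and the fact that the Schur multiplier of $\Alt(5)$ has order $2$ (see \cite{Atlas}).
By this fact, the preimage in $E$ of a point stabilizer is $Z(E)\times\Alt(5)$.
Inducing the projection onto $Z(E)\cong C[3]$ embeds $E$ in $C[3]\wr W$, with $Z(E)$ going to the constant tuples.
The subgroup $W^0\cong\Alt(5)$ also lifts to $E$.
Its point stabilizer has order $10$, so $H^1(W^0,C[3]^X)=0$ by Shapiro's lemma.
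After conjugating we may therefore assume that $W^0\leq E$.
Put $V=E\Delta$.
Then
\begin{equation}\label{eq:V}
V\cap C^X=\Delta,\qquad \det(\Delta)=6C=C,\qquad V\cap\ker\det=E.
\end{equation}

We next construct a group of tree automorphisms that carry weights in $C$.
Let $F$ be the group generated by all $v*W^0$.
It consists of the automorphisms with all labels in $W^0$ and almost all labels trivial.
It is perfect, and it has elements of order $3^k$ for every $k$.
Choose maps $\rho_k\colon C\to F$ that restrict to embeddings on $C[3^k]$ and take the value $1$ elsewhere.
Let $\Gamma=\bigoplus_{i\in\Z}C$, with the shift $(S\gamma)_i=\gamma_{i+1}$.
For $\gamma\in\Gamma$ define
\[
\rho(\gamma)=\rho_1(\gamma_{-2})\rho_2(\gamma_{-4})\rho_3(\gamma_{-8})\cdots,\qquad t_\gamma=(t_{S\gamma},\rho(\gamma),1,1,1,1).
\]
Fix $\gamma,\gamma'\in\Gamma$.
For large $n$, at most one index $-2^k$ lies in the union of the supports of $S^n\gamma$ and $S^n\gamma'$, and then $k$ is so large that all entries lie in $C[3^k]$.
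It follows that
\begin{equation}\label{eq:t}
t_\gamma t_{\gamma'}\in Ft_{\gamma+\gamma'},\qquad\text{and}\qquad t_\gamma\in F\iff\gamma=0.
\end{equation}

Let $\mathcal W$ be the set of automorphisms with labels in $W$ such that, at some level, all sections lie in $F\cup\{t_\gamma\mid\gamma\in\Gamma\}$.
By \eqref{eq:t}, there is a unique map $\mu=(\mu_i)_{i\in\Z}\colon\mathcal W\to\Gamma$ with
\[
\mu(F)=0,\qquad\mu(t_\gamma)=\gamma,\qquad\mu_{i+1}(g)=\sum_{x\in X}\mu_i(g|_x).
\]
Products of two elements of $F\cup\{t_\gamma\}$, and inverses of such elements, have the form $ft_\gamma f'$ with $f,f'\in F$.
The deep sections of $ft_\gamma f'$ are those of $t_\gamma$ in another order.
Hence $\mathcal W$ is a group and $\mu$ is a homomorphism.
So is
\[
\lambda\colon\mathcal W\to C\wr W,\qquad\lambda(g)=(\mu_0(g|_x))_{x\in X}\,\pi_g,
\]
and $\det\lambda(g)=\mu_1(g)$.
Now fix $m\geq1$ and define
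\[
G=\{g\in\mathcal W\mid\lambda(g|_v)\in V\text{ and }\mu_{m+1}(g|_v)=0\text{ for all }v\in X^*\},\qquad K=G\cap\ker\mu.
\]
Then $G$ is a self-similar group, $F\leq K$ and $K_1\leq K$.

The group $G$ contains $t_\gamma$ for every $\gamma$ in $\Gamma^-=\bigoplus_{i\leq0}C$.
Write $t(c)$ for $t_\gamma$ when $\gamma$ has the entry $c$ in position $0$ and zeros elsewhere.
For $e=(c_x)_x\pi\in V$, the element $[e]=(t(c_x))_x\pi$ lies in $G$.
It satisfies $\lambda([e])=e$, and $\mu([e])$ has the entry $\det e$ in position $1$ and zeros elsewhere.
If $g\in G$ and $\mu_0(g)=\mu_m(g)=0$, then $0*g\in G$ and $\mu(0*g)=S^{-1}\mu(g)$.
With \eqref{eq:V}, these remarks show that $\mu(G)\geq\bigoplus_{i\leq m}C$.
Equality holds because $\mu_{m+1+n}(g)=\sum_{v\in X^n}\mu_{m+1}(g|_v)=0$ for $g\in G$ and $n\geq0$.

\begin{lemma}
The group $G$ is fractal, and $K=K'=G'$.
\end{lemma}
\begin{proof}
Given $g\in G$, put $h=g^{-1}t(2\mu_0(g))$.
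Then $\mu_0(h)=\mu_0(g)$ and $\mu_m(h)=-\mu_m(g)$, so $(g,g,g,h,h,h)\in G$.
Thus $G$ is fractal.

Let $J\leq K$ be the normal closure of $F$ in $G$.
It is perfect, and $J_1\leq J$ by \eqref{eq:fractal}.
Since $G/K$ is abelian, it is enough to show that $K=J$.
We use two kinds of elements of $J$.

First, by \eqref{eq:t} the map $e\mapsto[e]J$ is a homomorphism $E\to G/J$.
It kills $W^0$ and $E$ is quasisimple, so $[e]\in J$ for all $e\in E$.

Second, let $h\in G$ with $\mu_0(h)=0$, and let $0,x,y$ be distinct letters.
Then $q=(x*h)(y*h)^{-1}\in G$.
If $\pi\in W^0$ fixes $y$ and sends $x$ to $0$, then $(0*h)(x*h)^{-1}=[q,\pi]\in J$.

Let $G^{(r)}$ be the subgroup of elements of $G$ whose sections at level $r$ lie in the self-similar group $\langle F,t_\gamma\mid\gamma\in\Gamma^-\rangle$.
These subgroups form an increasing chain with union $G$.
We show by induction on $r$ that every $g\in K\cap G^{(r)}$ lies in $J$.
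If $r=0$, then $g\equiv t_{\mu(g)}=1$ modulo $J$, by \eqref{eq:t}.
Let $r\geq1$.
As $\det\lambda(g)=0$, we have $\lambda(g)\in E$.
Multiplying by $[\lambda(g)]^{-1}\in J\cap G^{(1)}$, we may assume that $\lambda(g)=1$.
So $g=(g_0,\dots,g_5)$ with $\mu_0(g_x)=0$ for all $x$.
Using elements of the second kind, we get $g\equiv0*(g_0\cdots g_5)$ modulo $J$.
The product $g_0\cdots g_5$ lies in $K\cap G^{(r-1)}\leq J$, and hence $g\in J$.
\end{proof}

\begin{lemma}
The group $G$ has the CSP modulo $K_m$, but it does not have the CSP.
\end{lemma}
\begin{proof}
The map $g\mapsto(\mu(g|_v))_{v\in X^m}$ embeds $\st_G(m)/K_m$ in $\mu(G)^{X^m}$.
By the definition of $G$ and \eqref{eq:V}, elements $g_v\in G$ $(v\in X^m)$ are the sections of an element of $\st_G(m)$ if and only if, for every vertex $u$ of level $j<m$,
\[
\sum_{v\in uxX^{m-j-1}}\mu_{j+1-m}(g_v)\ \text{ does not depend on }x\in X,\qquad\sum_{v\in uX^{m-j}}\mu_{j+1}(g_v)=0.
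\]
The indices $j+1-m$ and $j+1$, for $0\leq j<m$, are pairwise distinct.
Write the first condition as five equations, comparing each $x\neq0$ with $0$.
Then every equation contains, with coefficient $\pm1$, an unknown that occurs in no other.
Hence $\st_G(m)/K_m$ is a direct sum of copies of $C$.
It has no non-trivial finite quotient, so $NK_m\geq\st_G(m)$ for every $N\unlhd G$ of finite index.

Now consider the homomorphism
\[
\chi\colon\st_G(m+1)\to C,\qquad\chi(g)=\sum_{u\in X^m}\mu_0(g|_{u0}).
\]
For $g\in\st_G(m+1)$ and $u\in X^m$ we have $\lambda(g|_u)\in\Delta$.
So $6\chi(g)=\mu_{m+1}(g)=0$, and $\chi$ takes values in $C[3]$.
Let $0\neq c\in C[3]$, and let $\gamma$ have the entry $c$ in position $-n$ and zeros elsewhere.
Then $h=0^n*t_\gamma$ lies in $G$, and $\mu(h)$ has the entry $c$ in position $0$ and zeros elsewhere.
Since $6c=0$, the element $k=(h,\dots,h)$ lies in $K$.
Thus $0^m*k\in\st_G(m+n+1)$ and $\chi(0^m*k)=c$.
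So $\ker\chi$ has finite index and contains no level stabilizer.
\end{proof}

This completes the proof of Theorem~\ref{thm:counter}.

\end{document}
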